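\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\vac}{|0\rangle}
\newcommand{\vir}{{\rm vir}}
\newcommand{\Xt}{X^{[3]}}

\begin{document}
\title[Extremal invariants of $(\PP^2)^{[3]}$]
{A short computation of the extremal Gromov-Witten invariants
of $(\PP^2)^{[3]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Edidin, Li and Qin on the
$2$-point and $3$-point genus-$0$ extremal Gromov-Witten invariants of
the Hilbert scheme of three points on $\PP^2$. It rests on a continuous
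map from the boundary divisor to $\PP^2 \times \PP^2$, which lets the
divisor equation replace the case analysis. The one invariant that these
theorems leave undetermined is computed by hand in every degree.
\end{abstract}

\maketitle

\section{\bf Introduction}

The extremal Gromov-Witten invariants of a Hilbert scheme of points on a
surface count the curves contracted by the Hilbert-Chow morphism. They
are the quantum corrections in Ruan's crepant resolution conjecture.
W.-P.~Li and Qin \cite{LQ1} found the $1$-point invariants in genus $0$.
Edidin, Li and Qin \cite{ELQ} then treated the $2$-point and $3$-point
invariants for three points on $X = \PP^2$. The purpose of this paper is
to give a simpler proof of the results of \cite{ELQ}.

We first fix notation. Homology and cohomology have complex coefficients,
and on a smooth projective variety they are identified by Poincar\'e
duality. Let $x$ be a point and $\ell$ a line in $X$. In terms of the
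Heisenberg operators of \cite{Gro, Na1}, the groups $H_6(\Xt)$ and
$H_8(\Xt)$ have the bases
\begin{align*}
\fB_6 = \{ & \fa_{-3}(\ell)\vac, \ \fa_{-2}(X)\fa_{-1}(x)\vac, \
  \fa_{-2}(\ell)\fa_{-1}(\ell)\vac, \ \fa_{-2}(x)\fa_{-1}(X)\vac, \\
  & \fa_{-1}(X)\fa_{-1}(\ell)\fa_{-1}(x)\vac, \ \fa_{-1}(\ell)^3\vac \}, \\
\fB_8 = \{ & \fa_{-3}(X)\vac, \ \fa_{-2}(X)\fa_{-1}(\ell)\vac, \
  \fa_{-2}(\ell)\fa_{-1}(X)\vac, \\
  & \fa_{-1}(X)\fa_{-1}(\ell)^2\vac, \ \fa_{-1}(X)^2\fa_{-1}(x)\vac \}.
\end{align*}
A curve is contracted by the Hilbert-Chow morphism
$\rho\colon \Xt \to X^{(3)}$ exactly when its class is a multiple of
$\beta_3 = \fa_{-2}(x)\fa_{-1}(x)\vac$. Write
$\langle \cdots \rangle_d$ for the genus-$0$ invariants of class
$d\beta_3$, and put
\begin{equation} \label{def_f}
f(d) = d \, \big\langle \fa_{-3}(\ell)\vac, \ \fa_{-3}(X)\vac
\big\rangle_d .
\end{equation}
The next two statements are Theorems~1.1 and 1.2 of \cite{ELQ}.

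\begin{theorem} \label{thm_2}
For every $d \ge 1$,
\begin{align*}
\big\langle \fa_{-2}(X)\fa_{-1}(x)\vac, \
  \fa_{-2}(\ell)\fa_{-1}(X)\vac \big\rangle_d &= 12/d, \\
\big\langle \fa_{-2}(\ell)\fa_{-1}(\ell)\vac, \
  \fa_{-2}(X)\fa_{-1}(\ell)\vac \big\rangle_d &= 12/d.
\end{align*}
Apart from these two pairs and the pair in \eqref{def_f}, every pair in
$\fB_6 \times \fB_8$ has invariant zero.
\end{theorem}

\begin{theorem} \label{thm_3}
Put $A = \fa_{-3}(X)\vac$, $b_1 = \fa_{-2}(\ell)\fa_{-1}(X)\vac$ and
$b_2 = \fa_{-2}(X)\fa_{-1}(\ell)\vac$. For every $d \ge 1$,
\begin{enumerate}
\item[{\rm (i)}] $\langle b_1, b_2, b_2 \rangle_d = -24$;
\item[{\rm (ii)}] $\langle A, A, b_1 \rangle_d
  = \langle A, A, b_2 \rangle_d = -2f(d)$;
\item[{\rm (iii)}] $\displaystyle \langle A, A, A \rangle_d
  = -162 - 15f(d) + 6\sum_{0<i<d} f(i)
  + \frac13 \sum_{0<i<d} f(i)f(d-i)$.
\end{enumerate}
Every other unordered triple of elements of $\fB_8$ has invariant zero.
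\end{theorem}

In \cite{ELQ}, the $30$ pairs and $35$ triples are handled in groups, by
general position arguments, comparison with a K3 surface, obstruction
bundles, and three applications of the composition law. Our proof, in
Sect.~\ref{sect_GW}, starts from a feature of the number three: a
nonreduced $0$-cycle of degree $3$ can be written as $2x+y$ in only one
way. So the boundary divisor $B \subset \Xt$, which contains all the
contracted curves, maps continuously to $X \times X$. On $B$, each class
$\fa_{-2}(\alpha)\fa_{-1}(\alpha')\vac$ is the divisor class $B$ times a
class from $X \times X$. The divisor equation therefore removes it,
whatever its degree. What remains is four homology classes
$V_0, \ldots, V_3$ on $X \times X$. A multiple cover formula gives $V_0$,
the class $V_1$ is zero, $V_2$ records $f(d)$, and one associativity
relation gives $V_3$.

The values $f(d) = -27, 27, 54, 27$ for $d = 1, 2, 3, 4$ were found in
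\cite{ELQ} by computer. In Sect.~\ref{sect_loc}, which is not needed for
the two theorems, we obtain all the values from a single localization
graph and its mirror image.

\begin{proposition} \label{prop_f}
Let $\epsilon_d = -2$ if $3$ divides $d$, and $\epsilon_d = 1$ otherwise.
Then $f(d) = 27(-1)^d \epsilon_d$ for every $d \ge 1$.
\end{proposition}

These statements are known, and are now part of a much larger theory.
Okounkov and Pandharipande \cite{O-P} determined the equivariant quantum
cohomology of $(\C^2)^{[n]}$. By reduction to their theorem, J.~Li and
W.-P.~Li \cite{L-L} found the $2$-point extremal invariants for all
simply connected surfaces, which covers Theorem~\ref{thm_2} and
Proposition~\ref{prop_f}. Invariants with more insertions are reduced to
the affine plane by Cheong \cite{Che} for toric surfaces, by Li and Qin
\cite{LQ2} for simply connected surfaces, and by Nesterov \cite{Nes} in
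general. Hu and Qin \cite{H-Q} determined all extremal invariants for
three points on a projective surface.

We use no result of these papers, nor of \cite{ELQ, LQ1}. Our inputs are
the general facts listed in Sect.~\ref{sect_pre} and, for
Proposition~\ref{prop_f} only, virtual localization. The simplification
comes from Proposition~\ref{reduction}, of which we know no earlier use.
Several other ideas are borrowed. The computation of $V_0$ is the
obstruction bundle argument of \cite{LQ1}. Vanishing by means of a
$2$-form is used in \cite{O-P, L-L}. The associativity relation is one of
the three in \cite{ELQ}. In Sect.~\ref{sect_loc}, the invariant curves,
their covers and the subtraction in \eqref{subtract} appear in
\cite{ELQ}, while the idea of working to first order in $t_1+t_2$, where
almost all graphs drop out, is due to \cite{O-P}.

\section{\bf Preliminaries} \label{sect_pre}

\subsection{Stable maps and virtual classes}

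Let $Y$ be a smooth quasi-projective variety and $\beta \ne 0$ a curve
class. Write $\Mb_k = \Mb_{0,k}(Y, \beta)$ for the stack of $k$-pointed
genus-$0$ stable maps, $ev_i$ for the evaluation maps, and
$p\colon \Mb_{k+1} \to \Mb_k$ for the map forgetting the last point. We
need four standard facts.

\begin{enumerate}
\item[(G1)] The fundamental class and divisor axioms \cite{Beh}: we have
$p_*[\Mb_{k+1}]^\vir = 0$, and for a divisor class $D$,
\[
p_*\big(ev_{k+1}^*D \cap [\Mb_{k+1}]^\vir\big)
= (D \cdot \beta)\,[\Mb_k]^\vir.
\]

\item[(G2)] Let $\mathfrak U \subset \Mb_0$ be open and smooth, of
dimension $r$ more than expected. If $R^1p_*ev_1^*T_Y$ is locally free of
rank $r$ on $\mathfrak U$, then $[\Mb_0]^\vir|_{\mathfrak U}$ is its top
Chern class \cite{B-F}.

\item[(G3)] The Aspinwall-Morrison formula \cite[Theorem~9.2.3]{C-K}: on
$\Mb_{0,0}(\PP^1, d)$, the top Chern class of
$R^1p_*ev_1^*\cO(-1)^{\oplus 2}$ has degree $1/d^3$.

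\item[(G4)] If $Y$ has an everywhere nondegenerate regular $2$-form, then
$[\Mb_k]^\vir = 0$ in the Chow group of $\Mb_k$
\cite[Theorem~1.1 and Proposition~6.4]{K-L}.
\end{enumerate}

\subsection{The cohomology of the Hilbert scheme of three points}

Let $h \in H^2(X)$ be the class of a line, so that $K_X = -3h$. Let
$h_1, h_2$ be its two pullbacks to $X \times X$, and let
$\Delta \subset X \times X$ be the diagonal. Define linear maps
$a\colon H^*(X) \to H^*(\Xt)$ and $b\colon H^*(X \times X) \to H^*(\Xt)$
by
\[
a(\alpha) = \fa_{-3}(\alpha)\vac, \qquad
b(\alpha \otimes \alpha') = \fa_{-2}(\alpha)\fa_{-1}(\alpha')\vac,
\]
and let $R$ be the span of the classes
$\fa_{-1}(\alpha)\fa_{-1}(\alpha')\fa_{-1}(\alpha'')\vac$. The elements
of the two bases that do not lie in $R$ are
\begin{equation} \label{bases}
a(h), \ b(h_2^2), \ b(h_1h_2), \ b(h_1^2) \in \fB_6, \qquad
a(1), \ b(h_2), \ b(h_1) \in \fB_8,
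\end{equation}
and $b_i = b(h_i)$. By the Heisenberg relations \cite{Gro, Na1, E-S},
$H^*(\Xt)$ is the orthogonal direct sum of $R$ and the images of $a$ and
$b$ for the Poincar\'e pairing, and
\begin{equation} \label{pairing}
(a(\alpha), a(\alpha')) = 3\int_X \alpha\alpha', \qquad
(b(\gamma), b(\gamma')) = -2\int_{X \times X} \gamma\gamma'.
\end{equation}

Let $B \subset \Xt$ be the divisor of nonreduced subschemes, and
$A \subset B$ the fourfold of subschemes supported at one point. Their
classes are $B = b(1)$ and $A = a(1)$, and $B \cdot \beta_3 = -2$ by
\eqref{pairing}. The support map $A \to X$ is a locally trivial
fibration, whose fiber over $x$ is the punctual Hilbert scheme $M_3(x)$.

The map $X \times X \to \rho(B)$, $(x,y) \mapsto 2x+y$, is a continuous
bijection of compact Hausdorff spaces, hence a homeomorphism. So there is
a continuous map
\[
\pi\colon B \to X \times X, \qquad
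\pi(\xi) = (x,y) \ \text{ if } \ \rho(\xi) = 2x+y,
\]
and $\pi^{-1}(\Delta) = A$. By definition of the Heisenberg operators,
$a$ is induced by the graph of $A \to X$, and $b$ by the subvariety
$\{(\xi, x, y) \mid \rho(\xi) = 2x+y\}$ of $\Xt \times X \times X$. The
latter is the graph of $\pi$, and it maps birationally onto $B$. Writing
$\iota\colon B \to \Xt$ for the inclusion, we get
\begin{equation} \label{corr}
a(\alpha) = \iota_*\big(\pi^*(\alpha \otimes 1) \cap [A]\big), \qquad
b(\gamma) = \iota_*\big(\pi^*\gamma \cap [B]\big).
\end{equation}
As $\pi_*[A] = \pi_*[B] = 0$ for dimension reasons, the classes
\eqref{corr} are orthogonal to $\rho^*H^*(X^{(3)})$. This space thus lies
in $R$. Both have dimension $10$, so $R = \rho^*H^*(X^{(3)})$.

Finally, we need two cup products. Let $\fd$ act on each $H^*(X^{[n]})$
as multiplication by $c_1(\cO^{[n]})$, where $\cO^{[n]}$ is the
tautological bundle. This class is zero for $n \le 1$ and is $-B/2$ for
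$n = 3$. Lehn's formulas \cite[(1) and (2)]{Leh} give, for $m, n > 0$,
\begin{gather*}
\fd\,\fa_{-n}(1)\vac = \binom n2 \fa_{-n}(K_X)\vac
  + \frac n2 \sum_{0<i<n} \ \sum_{j=0}^2
  \fa_{-i}(h^j)\fa_{i-n}(h^{2-j})\vac, \\
[[\fd, \fa_{-m}(1)], \fa_{-n}(1)] = -mn\,\fa_{-m-n}(1).
\end{gather*}
Hence $\fd A = -9a(h) + 3b(\Delta)$, and
$\fd B = -2A + \fa_{-1}(1)\,\fd\,\fa_{-2}(1)\vac$ is congruent to
$-2A - 3b(h_1)$ modulo $R$. That is,
\begin{equation} \label{cup}
BA = 18a(h) - 6b(\Delta), \qquad
B^2 = 4A + 6b(h_1) + c \quad \text{with } c \in R.
\end{equation}

\section{\bf The $2$-point and $3$-point invariants of $(\PP^2)^{[3]}$}
\label{sect_GW}

Fix $d \ge 1$ and let $\Mb_k = \Mb_{0,k}(\Xt, d\beta_3)$. Since $\rho$ is
crepant, the expected dimension of $\Mb_k$ is $k+3$.

\subsection{Reduction to $X \times X$}

\begin{lemma} \label{restrict}
In $H^*(B)$ we have
\[
\iota^*a(\alpha) = \iota^*A \cdot \pi^*(\alpha \otimes 1), \quad
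\iota^*b(\gamma) = \iota^*B \cdot \pi^*\gamma, \quad
\iota^*R \subset \pi^*H^*(X \times X).
\]
\end{lemma}
\begin{proof}
The pair $(\Xt, B)$ can be triangulated, so $B$ is a retract of an open
neighborhood $N$. Thus $\pi$ extends to a continuous map
$\tilde\pi\colon N \to X \times X$. Restrict \eqref{corr} to the manifold
$N$ and apply the projection formula in Borel-Moore homology. This gives
$a(\alpha)|_N = A|_N \cdot \tilde\pi^*(\alpha \otimes 1)$ and
$b(\gamma)|_N = B|_N \cdot \tilde\pi^*\gamma$. Now restrict to $B$. The
last claim holds because $\rho|_B$ factors through $\pi$.
\end{proof}

The image of a stable map in $\Mb_k$ lies in a positive-dimensional fiber
of $\rho$, that is, in a fiber of $\pi$. Recording this fiber defines a
map
\[
s\colon \Mb_k \to X \times X, \qquad
s = \pi \circ ev_i \ \text{ for all } i, \qquad s \circ p = s.
\]
It is continuous. (For $k = 0$, use that $p$ is a proper surjection.) For
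$k \ge 0$, put
\[
V_k = s_*\big(ev_1^*A \cdots ev_k^*A \cap [\Mb_k]^\vir\big)
\in H_{6-2k}(X \times X).
\]

\begin{proposition} \label{reduction}
An invariant $\langle \cdots \rangle_d$ with an insertion from $R$ is
zero, and
\begin{equation} \label{main}
\langle a(\alpha_1), \ldots, a(\alpha_k),
b(\gamma_1), \ldots, b(\gamma_r) \rangle_d
= (-2d)^r \int_{V_k} (\alpha_1 \cdots \alpha_k \otimes 1)\,
\gamma_1 \cdots \gamma_r.
\end{equation}
For $k \ge 1$, the class $V_k$ comes from $H_{6-2k}(\Delta)$.
\end{proposition}
\begin{proof}
Each $ev_i$ factors through $B$, so Lemma~\ref{restrict} gives
\[
ev_i^*a(\alpha) = ev_i^*A \cdot s^*(\alpha \otimes 1), \qquad
ev_i^*b(\gamma) = ev_i^*B \cdot s^*\gamma,
\]
and $ev_i^*R \subset s^*H^*(X \times X)$. If the last insertion lies in
$R$, the whole integrand is a pullback by $p$, and the invariant is zero
by (G1). For \eqref{main}, forget the last $r$ points one at a time. By
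(G1) each contributes the factor $B \cdot d\beta_3 = -2d$. Finally,
$ev_1^*A \cap [\Mb_k]^\vir$ is represented by a cycle on
$ev_1^{-1}(A) = s^{-1}(\Delta)$.
\end{proof}

\begin{lemma} \label{V}
We have
\[
V_0 = \frac{3}{d^3}\,h_1, \qquad V_1 = 0, \qquad
V_2 = \frac{f(d)}{d}\,[\ell_\Delta],
\]
where $\ell_\Delta$ is a line in $\Delta \cong \PP^2$.
\end{lemma}
\begin{proof}
By Proposition~\ref{reduction}, $V_2$ is a multiple of $[\ell_\Delta]$,
with coefficient $\int_{V_2} h_1 = \langle a(h), A \rangle_d = f(d)/d$.

Likewise $V_1$ is a multiple of $[\Delta]$, with coefficient
$\langle a(h^2) \rangle_d = [M_3(x)] \cdot ev_{1*}[\Mb_1]^\vir$. Choose
an affine plane $U \subset X$ containing $x$. The open set $U^{[3]}$ is a
union of fibers of $\rho$, so $ev_1^{-1}(U^{[3]})$ is the stack of stable
maps to $U^{[3]}$. Since $U^{[3]}$ has a symplectic form
\cite[Chapter~1]{Na2}, (G4) shows that $[\Mb_1]^\vir$ is represented by a
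cycle in the complement of this open substack. The image of that cycle
misses $M_3(x)$, so $V_1 = 0$.

Since $H_6(\Delta) = 0$, we may compute $V_0$ in the Borel-Moore homology
of $S = (X \times X) \setminus \Delta$. Let $E$ be the pullback of $T_X$
to $S$ by the first projection. Near $B^\circ = B \setminus A$, the
Hilbert scheme is analytically isomorphic to an open subset of
$X^{[2]} \times X$, and $X^{[2]}$ is the quotient of
${\rm Bl}_\Delta(X \times X)$ by the involution. So
$\pi\colon B^\circ \to S$ is the bundle of lines in $E$, and the normal
bundle of $B^\circ$ is $L^2$, where $L \subset \pi^*E$ is the
tautological line bundle.

For a stable map $\mu$ in $\mathfrak U = s^{-1}(S) \subset \Mb_0$, we have
$H^0(\mu^*L^2) = 0$ and $H^1(\mu^*T_{B^\circ}) = 0$. By the first
vanishing, the deformations of $\mu$ stay in $B^\circ$. So $\mathfrak U$
is a bundle over $S$ with fiber $\Mb_{0,0}(\PP^1, d)$, and is smooth of
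dimension $2d+2$. By the second,
$R^1p_*ev_1^*T_{\Xt} = R^1p_*ev_1^*L^2$ on $\mathfrak U$. This is locally
free of rank $2d-1$, so (G2) applies. The Euler sequence
$0 \to L^2 \to L \otimes \pi^*E \to \pi^*\det E \to 0$ yields
\[
0 \to s^*\det E \to R^1p_*ev_1^*L^2 \to
R^1p_*ev_1^*(L \otimes \pi^*E) \to 0.
\]
On each fiber of $s$, the last term is the bundle in (G3). Integrating
over the fibers, we get $V_0 = c_1(E)/d^3 = 3h_1/d^3$.
\end{proof}

\subsection{The invariants other than $\langle A, A, A \rangle_d$}
\label{subsect_easy}

By Proposition~\ref{reduction}, only the insertions \eqref{bases} can
give a nonzero invariant. We sort the invariants by the number $k$ of
insertions of the form $a(\alpha)$, and apply \eqref{main} and
Lemma~\ref{V}.

For $k = 0$ we get
\begin{equation} \label{k0}
\begin{split}
\langle b(\gamma), b(\gamma') \rangle_d
  &= \frac{12}{d} \int_{X \times X} h_1\gamma\gamma', \\
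\langle b(\gamma), b(\gamma'), b(\gamma'') \rangle_d
  &= -24 \int_{X \times X} h_1\gamma\gamma'\gamma''.
\end{split}
\end{equation}
When the arguments of $b$ are monomials, the integral is $1$ if their
product is $h_1h_2^2$, and $0$ otherwise. This selects the pairs
$(h_2^2, h_1)$ and $(h_1h_2, h_2)$, and the triple $(h_1, h_2, h_2)$.

For $k = 1$ every invariant is zero, because $V_1 = 0$.

For $k = 2$ there are the invariant in \eqref{def_f} and
\[
\langle A, A, b(h_i) \rangle_d = -2f(d)\int_{\ell_\Delta} h_i = -2f(d),
\qquad i = 1, 2.
\]

This proves Theorem~\ref{thm_2}, and all of Theorem~\ref{thm_3} except
(iii). \qed

\subsection{The invariant $\langle A, A, A \rangle_d$}

Define a product $*$ on $H^*(\Xt)[[q]]$ by
\[
(w_1 * w_2, w_3) = \int_{\Xt} w_1w_2w_3
+ \sum_{d \ge 1} \langle w_1, w_2, w_3 \rangle_d \, q^d.
\]
An effective summand of $d\beta_3$ is contracted by $\rho$, hence is a
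multiple of $\beta_3$. So the composition law \cite{Beh, C-K} says that
$*$ is associative. In particular,
\begin{equation} \label{wdvv}
(B * B, A * A) = (B * A, B * A).
\end{equation}

Put $g = \sum q^d$, $F = \sum f(d)q^d$ and
$W = \sum \langle A, A, A \rangle_d \, q^d$, with sums over $d \ge 1$.
Since $V_1 = 0$, the class $B * B - B^2$ is orthogonal to $R$ and to the
image of $a$. By \eqref{k0}, its pairing with $b(\gamma)$ is
$-24g\int h_1\gamma$. In the same way, $B * A - BA$ is orthogonal to $R$
and to the image of $b$, and its pairing with $a(\alpha)$ is
$-2F\int h\alpha$. So \eqref{pairing} and \eqref{cup} give
\[
B * B = 4A + (6 + 12g)\,b(h_1) + c, \qquad
B * A = \big(18 - \tfrac23 F\big)\,a(h) - 6b(\Delta).
\]
By Lemma~\ref{restrict} and \eqref{corr} we have $b(h_1)A = B\,a(h)$.
Hence
\[
(b(h_1), A * A) = (BA, a(h)) - 2F = 54 - 2F.
\]
Also $(c, A * A)$ is independent of $q$, because $c \in R$. Thus
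\eqref{wdvv} reads
\[
4W + (6 + 12g)(54 - 2F) = 3\big(18 - \tfrac23 F\big)^2 + \text{constant}.
\]
As $g$, $F$ and $W$ have no constant term, we conclude that
\[
W = -162g - 15F + 6gF + \tfrac13 F^2.
\]
The coefficient of $q^d$ is formula (iii). The proof of
Theorem~\ref{thm_3} is complete. \qed

\section{\bf Computation of $f(d)$} \label{sect_loc}

Let $T = (\C^*)^2$ act on $X$ in the standard way. Let $P$ be a fixed
point, and let $u, v$ be the standard coordinates on the invariant chart
$U \cong \C^2$ centered at $P$. Denote the weights of
$\partial_u, \partial_v$ by $t_1, t_2$, and put $\hbar = t_1 + t_2$. We
shall compute the equivariant invariant
\[
I_P = \langle [M_3(P)], A \rangle_d^T.
\]
The insertions have codimensions $4$ and $2$, and the expected dimension
is $5$. So $I_P$ is a linear form in $t_1, t_2$, and it suffices to know
it modulo $\hbar^2$. By the \emph{order} of a rational function of
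$t_1, t_2$ we mean its order of vanishing along $\hbar = 0$. We write
$\varphi \equiv \psi$ if $\varphi - \psi$ has positive order.

\subsection{Fixed points and invariant curves in $M_3(P)$}

The fixed points in $M_3(P)$ are three monomial ideals $J$. The weights
of the tangent spaces ${\rm Hom}(J, \cO/J)$ of $\Xt$ are as follows:
\[
\begin{array}{lllllll}
Q_0 = (u^2, uv, v^2): & t_1, & t_2, & t_1, & t_2,
  & 2t_1 - t_2, & 2t_2 - t_1; \\
Q_1 = (u^3, v): & t_1, & t_2, & t_2 - t_1, & 2t_1, & t_2 - 2t_1, & 3t_1; \\
Q_2 = (u, v^3): & t_1, & t_2, & t_1 - t_2, & 2t_2, & t_1 - 2t_2, & 3t_2.
\end{array}
\]
Let $e_j$ be the product of the weights at $Q_j$.

The surface $M_3(P) \setminus \{Q_0\}$ is covered by the chart
$\{(v - \lambda_1 u - \lambda_2 u^2, \, u^3)\} \cong \C^2$ centered at
$Q_1$, which has weights $t_2 - t_1$ and $t_2 - 2t_1$, and by its mirror
image under $u \leftrightarrow v$. So $M_3(P)$ contains exactly three
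invariant curves, the closures of the coordinate axes. They are smooth
rational curves $C_{jk}$ joining $Q_j$ to $Q_k$, for $j < k$. The class
$c_1(\cO^{[3]}) = -B/2$ has weight $-3t_1$ at $Q_1$ and $-\hbar$ at
$Q_0$. Its degree on $C_{01}$ is $(\hbar - 3t_1)/(t_2 - 2t_1) = 1$, so
$C_{01}$ has class $\beta_3$.

Let $r_j$ be the restriction of the equivariant class $A$ to $Q_j$. Since
$M_3(P)$ is the fiber of $A \to X$ over $P$, its class restricts to
$t_1t_2r_j$. We claim that
\begin{equation} \label{rj}
r_0 = 3t_1t_2, \qquad r_1 = 6t_1^2, \qquad r_2 = 6t_2^2.
\end{equation}
Indeed, $M_3(P)$ is smooth at $Q_1$ with normal weights
$t_1, t_2, 2t_1, 3t_1$. This gives $r_1$, and $r_2$ follows by symmetry.
Then $r_0$ is determined by
$\sum_j t_1t_2r_j/e_j = \int_{\Xt} [M_3(P)] = 0$.

\subsection{The contribution of a covering}

Let $\mu\colon \PP^1 \to C$ be the degree-$m$ cover of one of the three
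curves, totally ramified over its two fixed points. Let $E(C, m)$ be the
product of the weights of $H^1(\mu^*T_{\Xt})$ divided by the product of
the nonzero weights of $H^0(\mu^*T_{\Xt})$.

\begin{lemma} \label{edge}
The weight zero has multiplicity $1$ in $H^0 - H^1$, and does not occur
in $H^1$. Each $E(C, m)$ has order $1$, and
\[
\frac{t_1t_2}{\hbar}\,E(C_{01}, m) \equiv
\frac{(-1)^{m-1}\epsilon_m}{18\,t_1^4}.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $C$ is $C_{01}$ or $C_{12}$. Let $\omega$
be the tangent weight of $C$ at $Q_1$. The weights of $T_{\Xt}$ at $Q_1$
and at the other fixed point of $C$ form the six pairs
\[
(t_1, t_1), \ (t_2, t_2), \ (\omega, -\omega), \
(\hbar - \omega, \hbar + \omega), \ (\sigma, \sigma'), \
(\hbar - \sigma, \hbar - \sigma'),
\]
where $\sigma - \sigma' = \delta\omega$ and
\[
\begin{array}{c|cccc}
C & \omega & \sigma & \sigma' & \delta \\ \hline
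C_{01} & t_2 - 2t_1 & t_2 - t_1 & t_1 & 1 \\
C_{12} & t_2 - t_1 & t_2 - 2t_1 & t_1 - 2t_2 & 3
\end{array}
\]
By the holomorphic Lefschetz formula, the character of $H^0 - H^1$
depends only on the weights at the two fixed points. So we may compute it
for a sum of six line bundles on $C$ with these pairs of weights.

The first two pairs contribute $t_1$ and $t_2$ to $H^0$. The pair
$(\sigma, \sigma')$ contributes to $H^0$ the weights
$\sigma_j = \sigma - j\omega/m$ for $0 \le j \le \delta m$. By Serre
duality, the last pair contributes to $H^1$ the weights
$\hbar - \sigma_j$ for $0 < j < \delta m$. Likewise the middle pairs
contribute $j\omega/m$ to $H^0$ for $|j| \le m$, and $\hbar - j\omega/m$
to $H^1$ for $|j| < m$. Therefore
\[
E(C, m) = \frac{-\hbar}{t_1t_2\,\omega^2\sigma\sigma'}
\prod_{0<|j|<m} \frac{\hbar - j\omega/m}{j\omega/m}
\prod_{0<j<\delta m} \frac{\hbar - \sigma_j}{\sigma_j}.
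\]
Here just one zero weight has been omitted. Indeed, at either fixed point
the tangent weight of $C$ is the only weight proportional to $\omega$.
So the weight zero can come only from $\mu^*T_C$, where it occurs once in
$H^0$ and not in $H^1$.

A factor $(\hbar - w)/w$ is $\equiv -1$ unless $w$ is proportional to
$\hbar$. This exception does not occur in the first product, which is
therefore $\equiv 1$. It occurs at most once in the second. For $C_{12}$
it requires $j = 3m/2$, and then $\sigma_j = -\hbar/2$ and the factor is
$-3$. For $C_{01}$ it requires $j = 2m/3$, and then $\sigma_j = \hbar/3$
and the factor is $2$. So $E(C, m)$ has order $1$. For $C_{01}$, the
second product is $\equiv (-1)^{m-1}\epsilon_m$, and
$-\omega^2\sigma\sigma' \equiv 18t_1^4$.
\end{proof}

\subsection{Stable graphs and localization}

Put $G_{jk} = \langle [Q_j], [Q_k] \rangle_d^T/(e_je_k)$. A stable map in
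$\Mb_2$ that meets $M_3(P)$ lies in $M_3(P)$. The $T$-fixed components
consisting of such maps are indexed by trees $\Gamma$ with two markings.
Each vertex $\nu$ lies over a point $Q_{j(\nu)}$, and each edge $\eta$ is
a cover of degree $m_\eta$ of the curve $C_\eta$ joining the points below
its two ends. By Lemma~\ref{edge}, these components have no fixed
obstructions. The virtual localization formula \cite{G-P} (see also
\cite{L-S}) then says that $G_{jk}$ is the sum, over the trees of total
class $d\beta_3$ with first marking over $Q_j$ and second marking over
$Q_k$, of
\begin{equation} \label{graph}
\frac{1}{|{\rm Aut}\,\Gamma|} \prod_\eta \frac{E(C_\eta, m_\eta)}{m_\eta}
\prod_\nu \Bigg[ e_{j(\nu)}^{\,{\rm val}(\nu) - 1}
\Big(\prod_{\eta \ni \nu} \omega_{\nu,\eta}^{-1}\Big)
\Big(\sum_{\eta \ni \nu} \omega_{\nu,\eta}^{-1}\Big)^{n(\nu) - 3} \Bigg].
\end{equation}
Here $m_\eta\omega_{\nu,\eta}$ is the tangent weight of $C_\eta$ at
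$Q_{j(\nu)}$, and $n(\nu)$ is the valence ${\rm val}(\nu)$ plus the
number of markings at $\nu$.

\begin{lemma} \label{trees}
Each $G_{jk}$ has order at least $1$, and $G_{01} - E(C_{01}, d)/d$ has
order at least $2$.
\end{lemma}
\begin{proof}
All $e_j$ and $\omega_{\nu,\eta}$ have order $0$. So the factor of a
vertex $\nu$ can have negative order only if $\nu$ is unmarked and
bivalent. In that case it equals
$e_{j(\nu)}/(\omega_{\nu,\eta} + \omega_{\nu,\eta'})$, which has order at
least $-1$. Modulo $\hbar$, the two curves through $Q_1$ have weights
$-3t_1, -2t_1$, and those through $Q_2$ have weights $3t_1, 2t_1$. Hence
order $-1$ also forces $\nu$ to lie over $Q_0$.

A tree with $N$ edges has at most $N - 1$ vertices that are not leaves.
By Lemma~\ref{edge}, the term \eqref{graph} has order at least
$N - (N-1) = 1$. If the order is exactly $1$, then every vertex that is
not a leaf is unmarked and lies over $Q_0$. For such a tree in $G_{01}$,
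the marked vertex over $Q_0$ is a leaf. Its neighbor does not lie over
$Q_0$, so it is a leaf too. The tree is therefore the single edge
covering $C_{01}$ with degree $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_f}]
The matrix $(G_{jk})$ is symmetric, and by (G1) we have
$\sum_k G_{jk} = \langle [Q_j], 1 \rangle_d^T/e_j = 0$. It follows that
\begin{equation} \label{subtract}
I_P = t_1t_2 \sum_{j,k} r_jr_k\,G_{jk}
= -t_1t_2 \sum_{j<k} (r_j - r_k)^2\,G_{jk}.
\end{equation}
By \eqref{rj}, $r_1 - r_2 \equiv 0$ and
$r_1 - r_0 \equiv r_2 - r_0 \equiv 9t_1^2$. Also $G_{02}$ is obtained
from $G_{01}$ by exchanging $t_1$ and $t_2$. So Lemmas~\ref{edge} and
\ref{trees} give
\[
\frac{I_P}{\hbar} \equiv -2 \cdot 81t_1^4 \cdot
\frac{(-1)^{d-1}\epsilon_d}{18\,d\,t_1^4} = \frac{9(-1)^d\epsilon_d}{d}.
\]
Call this number $\kappa$. As $I_P$ is a linear form,
$I_P = \kappa(t_1 + t_2)$.

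Now let $\ell$ be the closure of the $u$-axis, and $P'$ its other fixed
point. The tangent weights of $X$ at $P'$ are $-t_1$ and $t_2 - t_1$, so
the same computation gives $I_{P'} = \kappa(t_2 - 2t_1)$. Equivariantly,
$[P] - [P'] = t_1[\ell]$. Pulling back along $A \to X$, we get
$[M_3(P)] - [M_3(P')] = t_1\,a([\ell])$. Hence
\[
t_1\,\langle a(h), A \rangle_d = I_P - I_{P'} = 3\kappa\,t_1,
\]
and $f(d) = 3d\kappa = 27(-1)^d\epsilon_d$.
\end{proof}

\end{document}
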